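\documentclass[12pt]{amsart}

\usepackage{latexsym, amssymb, amsmath}

\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[singularities of the spinor flow]{Finite time singularities of the spinor flow with bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\geq 6$ the spinor flow on a closed manifold can become singular in finite time while the covariant derivative of the spinor field stays uniformly bounded. For any given $p<\infty$, the second covariant derivative can also be kept bounded in $L^p$. Hence the blow up criterion of He and Wang is optimal in the scale of Lebesgue spaces. As another application of the construction, no finite number of derivatives of the initial spinor controls the existence time. The singularities are of Type II and are modelled on the resolved conifold. The proof rests on the observation that, for a class of cohomogeneity one solutions, the components of the torsion satisfy decoupled scalar heat equations up to quadratic errors.
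\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $M^n$ be a closed spin manifold. Ammann, Weiss and Witt \cite{AWW} proposed to search for metrics of special holonomy on $M$ by minimizing the {\em spinorial energy}
\begin{equation}
\mathcal{E}(g,\phi)=\frac12\int_M|\n\phi|^2\,dv_g
\end{equation}
over all Riemannian metrics $g$ and all $g$-spinors $\phi$ of length one. We call $\n\phi$ the {\em torsion} of the pair $(g,\phi)$. For $n\geq3$ the critical points are the pairs without torsion. The {\em spinor flow} is the negative $L^2$-gradient flow
\begin{equation}\label{flow}
\frac{\partial}{\partial t}(g,\phi)=-{\rm grad}\,\mathcal{E}(g,\phi),
\end{equation}
where spinors for different metrics are compared by the Bourguignon--Gauduchon connection \cite{BG}. Short time existence and uniqueness are proved in \cite{AWW}. See \cite{Sc17} for stability, and \cite{Wit,FSW} for homogeneous solutions.

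Any use of the flow requires knowing what must blow up at a finite time singularity. Schiemanowski \cite{Sc18}, on surfaces, and He and Wang \cite{HW}, in all dimensions, proved that a solution extends as long as $\sup_M|\n^2\phi|$ stays bounded. Recent continuation criteria for related flows \cite{Du,FFLMS} also involve the sup norm of the derivative of the torsion. The energy, however, only sees the torsion itself, and one would like to know whether a bound on $|\n\phi|$ is enough.

This is the spinorial form of a well known problem. Lotay and Wei \cite{LW} asked the same question for the $G_2$ Laplacian flow, and Fine and Yao \cite{FY} gave a positive answer for the hypersymplectic flow. For the Ricci flow, the recent preprints \cite{OA1,OA2} assert that bounded scalar curvature implies extension in dimension four, but not in sufficiently high dimensions. We show that for the spinor flow the answer is negative from dimension six on, even if one adds an integral bound on $\n^2\phi$ with any finite exponent.

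\begin{thm}\label{thm: main}
Let $n\geq6$ and $p<\infty$. On $M=S^2\times S^4\times\T^{n-6}$ there is a smooth solution of the spinor flow whose maximal existence time $T$ is finite, and such that
\[
\sup_{t\in[0,T)}\left(\|\n\phi\|_{L^\infty(M,g(t))}+\|\n^2\phi\|_{L^p(M,g(t))}\right)<\infty .
\]
\end{thm}

So the $L^\infty$ norm in the criterion of \cite{HW} cannot be replaced by any $L^p$ norm. Theorem \ref{thm: main} follows from a more precise statement. Let $\cS\subset M$ be the product of $S^2$, the two poles of $S^4$, and $\T^{n-6}$. The {\em resolved conifold} is the total space of $\mathcal{O}(-1)\oplus\mathcal{O}(-1)\to\mathbb{CP}^1$ with the Calabi--Yau metric of Candelas and de la Ossa \cite{CO}.

\begin{thm}\label{thm: precise}
For all integers $n\geq6$ and $k\geq3$ there are a solution of the spinor flow on $M\times[0,T)$, $T<\infty$, and a constant $C$ with the following properties. Put $\rho={\rm dist}_{g(t)}(\cdot,\cS)+(T-t)^{k/2}$.
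\begin{enumerate}
\item[(i)] $|\n\phi|\leq C\rho^{1-3/k}$ and $|\n^2\phi|\leq C\rho^{-3/k}$. Moreover, $\|\n^2\phi\|_{L^p}$ is bounded on $[0,T)$ for every $p<2k$.
\item[(ii)] $C^{-1}(T-t)^{-k}\leq\max_M|Rm|\leq C(T-t)^{-k}$.
\item[(iii)] As $t\nearrow T$, the pairs $((T-t)^{-k}g(t),\phi(t))$, based at a point of $\cS$, converge smoothly in the Cheeger--Gromov sense to the product of a resolved conifold and $\R^{n-6}$, with a parallel spinor.
\end{enumerate}
\end{thm}

The lower bound for the existence time in \cite[Theorem 1.3]{HW} depends on the initial curvature tensor as well as on the initial spinor. As a second application of our construction, this dependence cannot be removed.

\begin{thm}\label{thm: time}
For all integers $n\geq6$ and $m\geq1$ there are a constant $C$ and a sequence of initial data $(g_i,\phi_i)$ on $M$, with volume and diameter in $[C^{-1},C]$ and
\[
|\n\phi_i|+|\n^2\phi_i|+\dots+|\n^m\phi_i|\leq C,
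\]
whose maximal existence times tend to zero.
\end{thm}

Our examples are highly symmetric and are selected by finitely many conditions on the initial data. We make no claim about generic data, or about dimensions $n\leq5$.

The mechanism is as follows. The resolved conifold has one parameter, the area of its zero section. In our class of solutions this parameter becomes a function $D$ which, to leading order, solves the radial heat equation on $\R^2$. We arrange that $D$ follows a caloric polynomial of degree $2k$. The zero section then has radius $\mu\sim(T-t)^{k/2}$. The curvature has size $\mu^{-2}$, whereas the torsion is roughly of size $|d\mu/dt|$.

The idea of producing a singularity from a high eigenmode at a stationary cone, by a topological argument, is due to Vel\'azquez \cite{Ve}. Stolarski adapted it to the Ricci flow \cite{St19}, and used it to construct mean curvature flow singularities with bounded mean curvature \cite{St23}; see also \cite{SS} for Lagrangian mean curvature flow. Maximum principles for the deviation from a K\"ahler metric were used by Appleton \cite{Ap} for $U(2)$-invariant Ricci flows. What makes the present problem tractable is the decoupling in Lemma \ref{lem: torsion}. It allows us to control the region of high curvature by two explicit barriers, and the remaining region by Euclidean heat kernels.

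The paper proceeds as follows. In \S\ref{sec: prelim} we list the results that we quote and describe the symmetric pairs. In \S\ref{sec: reduction} we reduce the flow to a system in one space variable. In \S\ref{sec: apriori} we define a finite dimensional family of initial data and draw consequences from a set of a priori assumptions, which are improved in \S\ref{sec: improve}. Theorems \ref{thm: main} and \ref{thm: precise} are proved in \S\ref{sec: singular}, and Theorem \ref{thm: time} in \S\ref{sec: time}. The appendix \S\ref{sec: appendix} contains a lemma on the heat equation.

\section{Preliminaries}\label{sec: prelim}

\subsection{Known results on the spinor flow}
As in \cite{AWW,HW}, spinors are complex and $\langle\cdot,\cdot\rangle$ is the real part of the Hermitian product. A vector field $X$ acts on pairs infinitesimally by $(L_Xg,\,\n_X\phi-\frac14dX^\flat\cdot\phi)$, see \cite{BG}. We use the following facts on closed manifolds.

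\smallskip
(F1) The initial value problem for (\ref{flow}) has a unique maximal solution \cite[Theorem B]{AWW}. Up to diffeomorphisms it solves a strictly parabolic system. So it depends continuously on the initial data in $C^\infty$, on compact subintervals of its interval of existence.

(F2) If $|\n^2\phi|$ is bounded on $M\times[0,T)$ with $T<\infty$, then the solution extends past $T$ \cite[Theorem 1.2]{HW}.

(F3) If $|Rm|+|\n^2\phi|\leq K$ on $M\times[t-K^{-1},t]$, then at time $t$
\[
|\n^mRm|+|\n^{m+2}\phi|\leq C(n,m)K^{1+m/2}\qquad\text{for all }m\geq0 .
\]
This is \cite[Theorem 1.1]{HW} combined with the local Sobolev inequality. The bound on $|\n\phi|$ required there follows from $|\n\phi|^2=-\langle\phi,\Delta\phi\rangle$.

\subsection{Symmetric pairs}
Let $P\cong S^2\times S^3$ be the unit sphere bundle of $\mathcal{O}(-1)\oplus\mathcal{O}(-1)$. It is a circle bundle over $\mathbb{CP}^1\times\mathbb{CP}^1$, the first factor being the base of the vector bundle. Let $g_1,g_2$ be the metrics of curvature $4$ on the two factors, with area forms $\omega_1,\omega_2$. Let $\eta$ be the standard connection form, $d\eta=2\omega_1+2\omega_2$.

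The vector bundle is trivial as a real bundle, so the double of its disc bundle is $S^2\times S^4$. We identify $M\setminus\cS$ with $(0,8)\times P\times\T^{n-6}$, where $\T^{n-6}$ is the square torus with its trivial spin structure. We consider the metrics
\begin{equation}\label{metric}
g=e^{2\ell}dy^2+c^2\eta^2+a^2g_1+b^2g_2+w^2g_{\T},
\end{equation}
where $\ell,a,b,c,w$ are functions of $y\in(0,8)$. If $n=6$, everything involving $w$ is omitted. We write $ds=e^\ell dy$, and a prime denotes $\partial_s$. Put
\[
\alpha=\frac{c}{a^2},\qquad\beta=\frac{c}{b^2},\qquad\gamma=\frac2c-\alpha-\beta .
\]
Take an orthonormal frame with $e_0=\partial_s$, with $e_1$ dual to $c\eta$, with $(e_2,e_3)$ and $(e_4,e_5)$ oriented horizontal frames for the two spheres, and with $e_6,\dots,e_{n-1}$ along the circles. Define
\[
(e^{u_j},f_j)=(c,\gamma),\ (a,\alpha),\ (b,\beta),\ (w,0)
\]
for $j=1$, $j\in\{2,3\}$, $j\in\{4,5\}$, $j\geq6$ respectively. We also use the letters $c,a,b,w$ in place of these indices. Sums over $j$ run from $1$ to $n-1$.

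Let $\n^0$ be the connection pulled back from the Levi-Civita connection of $g_1+g_2$, extended so that $e_0,e_1,e_6,\dots,e_{n-1}$ are parallel. On spinors, $\n_0=\n^0_0$ and
\begin{align*}
\n_1&=\n^0_1+\tfrac12(u_1'e_0e_1+\alpha e_2e_3+\beta e_4e_5),\\
\n_2&=\n^0_2+\tfrac12(u_2'e_0e_2+\alpha e_1e_3),\qquad
\n_3=\n^0_3+\tfrac12(u_3'e_0e_3-\alpha e_1e_2).
\end{align*}
The formulas for $\n_4,\n_5$ are analogous, and $\n_j=\n_j^0+\frac12u_j'e_0e_j$ for $j\geq6$.

The spinors on which $e_{2m}e_{2m+1}=i$ for all $0\leq m<[n/2]$ form a line bundle, on which $\n^0$ has curvature $-i\,d\eta$. Since $P$ is simply connected, this line bundle has a unit section $\phi_+$, unique up to a constant phase, with $\n^0\phi_+=-i\eta\otimes\phi_+$. Put $\phi_-=ie_0\cdot\phi_+$. The formulas above give
\begin{equation}\label{nablapm}
\n_0\phi_\pm=0,\qquad\n_j\phi_\pm=\tfrac12(u_j'\mp f_j)\,e_0\cdot e_j\cdot\phi_\pm\quad(j\geq1).
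\end{equation}
We consider the unit spinors
\begin{equation}\label{spinor}
\phi=\cos\tfrac\theta2\,\phi_++\sin\tfrac\theta2\,\phi_-,\qquad\theta=\theta(y).
\end{equation}
With $x_j=u_j'-f_j\cos\theta$ and $V=\sum f_j^2=2\alpha^2+2\beta^2+\gamma^2$, we get
\begin{equation}\label{density}
4|\n\phi|^2=\theta'^2+\sum(u_j'^2+f_j^2-2u_j'f_j\cos\theta)=\theta'^2+\sum x_j^2+V\sin^2\theta .
\end{equation}
We write $x=(x_a,x_b,x_c,x_w)$, $x_\pm=x_a\pm x_b$, and
\[
r=\sqrt{3/2}\;b,\qquad D=a^2-b^2,\qquad z=\frac{b^2}{a^2},\qquad Q=\frac{c^2}{b^2},\qquad Z=Q-1+\frac z3 .
\]
Then $b\alpha=z\sqrt Q$, $b\beta=\sqrt Q$ and $b\gamma=2/\sqrt Q-(1+z)\sqrt Q$. Also
\begin{equation}\label{Dprime}
D'=2a^2x_a-2b^2x_b=(a^2+b^2)x_-+Dx_+ .
\end{equation}
The resolved conifold, times a flat factor, is given by $x=0$, $\theta=0$, $Z=0$ and $D$ a positive constant. For $D=0$ one obtains the cone
\begin{equation}\label{cone}
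r=s,\qquad z=1,\qquad Q=\tfrac23,\qquad\alpha=\beta=\gamma=1/r .
\end{equation}

The metric (\ref{metric}) is smooth at $y=0$ when $\ell,\log a,\log w$ are smooth and even, and $b,c$ are smooth and odd with $b'=c'=1$ at $y=0$. The spinor $\phi_+$ extends smoothly over $y=0$, since it is parallel on the resolved conifold. Hence $\phi$ is smooth when $\theta$ is smooth and odd. We call a smooth pair (\ref{metric}), (\ref{spinor}) with $\theta(0)=0$ {\em symmetric} if $\ell$ and the $u_j$ are even about $y=4$ and $\theta(8-y)=\pi-\theta(y)$. By (\ref{nablapm}), $\phi_-$ plays at $y=8$ the role that $\phi_+$ plays at $y=0$, so the conditions at the two ends agree. It suffices to work on $y\leq4$.

Finally we introduce the scale invariant quantities
\[
\Theta_m=|\theta|+\sum_{i=1}^mr^i\left(|\partial_s^{i-1}x|+|\partial_s^i\theta|\right),\qquad\Theta=\Theta_2 .
\]
Where the $r|f_j|$ and $\Theta_m$ are bounded, (\ref{nablapm}) gives
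\begin{equation}\label{thetam}
|\n^m\phi|\leq C\,\Theta_m\,r^{-m}\qquad(m\geq1).
\end{equation}

\section{Reduction to a system in one space variable}\label{sec: reduction}
\noindent In this section we derive the evolution equations of a symmetric pair and of its torsion. Time derivatives are taken at fixed $y$. We put
\[
H=\sum u_j',\qquad\Delta=\partial_s^2+H\partial_s,\qquad\tilde x_j=x_j\cos\theta-f_j\sin^2\theta,
\]
and $U_0=\partial_t\ell$, $U_j=\partial_tu_j$.

\begin{prop}\label{prop: system}
Up to diffeomorphisms, the spinor flow starting at a symmetric pair remains symmetric. In terms of the time variable $t/16$, again called $t$, it satisfies
\begin{equation}\label{system}
\begin{cases}
U_a=x_a'+Hx_a-2\alpha\tilde x_a+\alpha\tilde x_c-2|\n\phi|^2,\\
U_b=x_b'+Hx_b-2\beta\tilde x_b+\beta\tilde x_c-2|\n\phi|^2,\\
U_c=x_c'+Hx_c+2\alpha\tilde x_a+2\beta\tilde x_b-(2\alpha+2\beta+\gamma)\tilde x_c-2|\n\phi|^2,\\
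U_w=x_w'+Hx_w-2|\n\phi|^2,\\
U_0=\theta'^2+\sum u_j'x_j-2|\n\phi|^2,\\
\partial_t\theta=\sd\,(\Delta\theta-\sin\theta\sum u_j'f_j),
\end{cases}
\end{equation}
where $\sd=16$ if $n$ is even and $\sd=33/2$ if $n$ is odd.
\end{prop}

\begin{proof}
Let $F$ be a diffeomorphism preserving the spin structure, and let $A\in O(n)$ have $\det A=\deg F$. Let $\mathcal C$ be a real linear isometry of the spin module which conjugates the action of $\mathfrak{spin}(n)$ by ${\rm Ad}_A$. These data act on pairs $(g,\phi)$, preserving $\mathcal{E}$ and the $L^2$ metric. By uniqueness, the flow preserves invariance under them. We use the following.
\begin{itemize}
\item The action of $SU(2)\times SU(2)\times U(1)$ on $P$, the translations of the torus, and its quarter turns in the planes $(e_{2m},e_{2m+1})$, $m\geq3$. Here $A=1$ and $\mathcal C$ is a phase.
\item Complex conjugation on $P$ and on these planes. Here $A$ reverses the $e_j$ with odd $j$. The map $\mathcal C$ is complex conjugation in a basis in which $e_j$ is real for odd $j$ and imaginary for even $j$.
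\item The reflection $y\mapsto8-y$. Here $A$ reverses $e_0$ and $\mathcal C=ie_0$.
\end{itemize}
With suitable phases, the first two kinds fix $\phi_\pm$ and the third interchanges them.

The isotropy groups contain the quarter turns in all planes $(e_{2m},e_{2m+1})$ with $m\geq1$. Hence an invariant spinor lies in the span of $\phi_\pm$, and conjugation makes its coefficients real. Likewise an invariant metric has the form (\ref{metric}), with two exceptions. The circles may have different warping functions. If $n$ is odd, there may also be a mixed term in $e_0$ and $e_*:=e_{n-1}$, which is removed by a $y$-dependent translation along the last circle.

The diagonal and the spinorial components of the velocity are the negative gradient of $\frac12\int|\n\phi|^2dv$, given by (\ref{density}), with respect to the norm
\[
\int\Big(4\dot\ell^2+4\sum\dot u_j^2+\tfrac14\dot\theta^2\Big)dv,\qquad dv={\rm const}\cdot e^{\sum u_j}ds .
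\]
The first variation gives (\ref{system}) with $\sd=16$. Here one uses $\tilde x_j=u_j'\cos\theta-f_j$, and the fact that the derivatives of $(\alpha,\beta,\gamma)$ with respect to $\log a$, $\log b$, $\log c$ are
\[
(-2\alpha,0,2\alpha),\qquad(0,-2\beta,2\beta),\qquad(\alpha,\beta,-2\alpha-2\beta-\gamma).
\]
For each circle the equation reads $\partial_tu_j=\Delta u_j-2|\n\phi|^2$. So the warping functions of the circles remain equal, by the maximum principle.

Let $n$ be odd. Then $e_*\phi_+=\pm i\phi_+$, so the velocity of the spinor is $h\,e_0e_*\phi$ for some function $h$. A translation field $X=F(y)\,we_*$ acts by
\[
wF'\left(e^0\otimes e^*+e^*\otimes e^0,\ -\tfrac14e_0e_*\phi\right).
\]
The gradient is orthogonal to all these directions, so its mixed component is determined: the mixed component of the velocity is $h/8$. Removing it, by taking $wF'=-h/8$, multiplies $\partial_t\theta$ by $33/32$ and changes nothing else.
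\end{proof}

The next lemma is the main structural fact.

\begin{lem}\label{lem: torsion}
Where the $r|f_j|$ and $\Theta$ are bounded, a solution of (\ref{system}) satisfies
\begin{align}
(\partial_t-\Delta+V)\,x_\nu&=O(\Theta^2r^{-3}),\qquad\nu\in\{+,c,w\},\label{xplus}\\
(\partial_t-\Delta+V-8\alpha\beta)\,x_-&=O(\Theta^2r^{-3}),\label{xminus}\\
(\partial_t-\sd\Delta+\sd V)\,\theta&=O(\Theta r^{-2})\,\theta,\label{thetaeq}\\
\partial_tD-D''-\big(c'/c+(n-6)x_w\big)D'&=O(\Theta r^{-2})\,D.\label{Deq}
\end{align}
\end{lem}

\begin{proof}
Up to errors $O(\Theta r^{-2})$ we have
\begin{equation}\label{ids}
\begin{gathered}
\alpha'=\alpha(\gamma-2\alpha),\qquad\beta'=\beta(\gamma-2\beta),\\
\gamma'=2\alpha^2+2\beta^2-\gamma(2\alpha+2\beta+\gamma),\qquad H'=-V,
\end{gathered}
\end{equation}
and $H=2\alpha+2\beta+\gamma+O(\Theta r^{-1})$. Up to errors $O(\Theta^2r^{-2})$, whose $s$-derivatives are $O(\Theta^2r^{-3})$,
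\begin{align*}
U_a&=x_a'+(2\beta+\gamma)x_a+\alpha x_c,&U_c&=x_c'+2\alpha x_a+2\beta x_b,\\
U_b&=x_b'+(2\alpha+\gamma)x_b+\beta x_c,&U_0&=2\alpha x_a+2\beta x_b+\gamma x_c .
\end{align*}
Since $[\partial_t,\partial_s]=-U_0\partial_s$,
\begin{equation}\label{xt}
\partial_tx_j=U_j'-U_0u_j'-\cos\theta\,\partial_tf_j+f_j\sin\theta\,\partial_t\theta .
\end{equation}
Substituting, we find modulo $O(\Theta^2r^{-3})$
\begin{align*}
\partial_tx_a&=U_a'+\alpha(2U_a-U_c-U_0)=(\Delta-V)x_a+4\alpha\beta(x_a-x_b),\\
\partial_tx_b&=U_b'+\beta(2U_b-U_c-U_0)=(\Delta-V)x_b-4\alpha\beta(x_a-x_b),\\
\partial_tx_c&=U_c'-2\alpha U_a-2\beta U_b+(2\alpha+2\beta+\gamma)U_c-\gamma U_0=(\Delta-V)x_c,\\
\partial_tx_w&=U_w'=(\Delta-V)x_w .
\end{align*}
This gives (\ref{xplus}) and (\ref{xminus}). Equation (\ref{thetaeq}) is immediate from (\ref{system}). Finally, $\partial_tD=2a^2U_a-2b^2U_b$ and (\ref{Dprime}) show that the left side of (\ref{Deq}) is exactly
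\[
4\left[x_ax_b+(\beta x_a+\alpha x_b)\cos\theta-\alpha\beta\sin^2\theta-|\n\phi|^2\right]D.\qedhere
\]
\end{proof}

\section{Initial data and a priori estimates}\label{sec: apriori}
\noindent Fix $k\geq3$ and put $\kappa=\frac1{2k}$. A large constant $\Lambda$ will be fixed in \S\ref{sec: improve}, and $\delta>0$ is always small in terms of $\Lambda$. In this section and the next, constants $C$ depend only on $n$, $k$ and their subscripts. In particular they do not depend on $\Lambda$ or $\delta$. We write $A\simeq B$ for $C^{-1}B\leq A\leq CB$.

The flow will start at time $-\delta$ and become singular at time $0$. Set
\[
\tau=-t,\qquad\mu=\delta^{1/2}\tau^{k/2},\qquad\rho=r+\mu,\qquad R=(r^2+\tau)^{1/2},
\]
\[
W=\delta R^{2k-2}\Big(\frac R\rho\Big)^{\kappa}\Big(\frac r\rho\Big)^{1/2},\qquad\omega=\delta^{1/8}R^{1/4}\Big(\frac Rr\Big)^{1/4}.
\]
For $r\leq3$ we have $C^{-1}\delta^{1/2}R^k\leq\rho\leq CR$. Hence
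\begin{equation}\label{Wsmall}
\delta R^{2k-2}\Big(\frac R\rho\Big)^{\kappa}\leq C\delta^{1/2}R^{k-1}\leq C\omega,\qquad\int_0^3W\,\frac{dr}r\leq C\delta^{1/2},
\end{equation}
where for the integral one treats $r\leq\sqrt\tau$ and $r\geq\sqrt\tau$ separately.

\subsection{The initial data}
On the cone (\ref{cone}), the linear parts of (\ref{xplus}), (\ref{thetaeq}) and (\ref{Deq}) are radial heat equations $\partial_t\psi_\nu=\sd_\nu\Delta_{\R^{N_\nu}}\psi_\nu$ for the functions in the following table. The last row lists the orders of vanishing that we aim for.
\[
\begin{array}{c|ccccc}
\nu&D&+&c&w&\theta\\ \hline
\psi_\nu&D&x_+/r&x_c/r&x_w/r&\theta/r\\
N_\nu&2&8&8&8&8\\
\sd_\nu&1&1&1&1&\sd\\
\sigma_\nu&2k&2k-4&2k-4&2k-4&2k-3
\end{array}
\]
Let $\cP_{\nu j}(r,t)$ be the radial polynomial solution which is homogeneous of parabolic degree $2j$ and has $\cP_{\nu j}(0,t)=\tau^j$. Put $\psi_D^*=\delta\cP_{Dk}$, and $\psi_\nu^*=0$ for $\nu\neq D$. Our parameters range over the box
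\[
\cB=\left\{\lambda=(\lambda_{\nu j})_{0\leq2j\leq\sigma_\nu}:\ |\lambda_{\nu j}|<\delta^{1+\sigma_\nu/2-j+1/16}\right\},
\]
and we set $\Pi_\nu=\psi_\nu^*+\sum_j\lambda_{\nu j}\cP_{\nu j}$. At time $-\delta$ we have $R^2\geq\delta$. Therefore, with $D_0=\Pi_D(0,-\delta)$,
\begin{equation}\label{Pi}
\begin{gathered}
D_0=\mu^2(1+O(\delta^{1/16})),\qquad|(r\partial_r)^m\Pi_\nu|\leq C_m\delta R^{\sigma_\nu},\\
|(r\partial_r)^m(\Pi_D-D_0)|\leq C_m\delta r^2R^{2k-2}.
\end{gathered}
\end{equation}

Fix a smooth background $(\bar\ell,\bar u,\bar\theta)$ on $(0,8)$ with the reflection symmetry. We take it to be the cone on $(0,3]$, with $\bar\ell=\bar\theta=0$, $\bar w=1$ and $r=y$. Let $\zeta=\zeta_0(r/\delta)$, where $\zeta_0$ is a fixed cut-off function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $y\leq3$ we put $r=y$ and prescribe
\[
D=D_0+\zeta(\Pi_D-D_0),\qquad\theta=\zeta r\Pi_\theta,\qquad x_\nu=cv_\nu\quad(\nu=+,c,w),
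\]
where $v_\nu=\frac32\zeta\Pi_\nu$. Write $B=b^2$ and $Y=a^2b^2c^2$. The conditions on the $x_\nu$ are equivalent to
\begin{gather*}
B'=2cG,\qquad G=\frac{(a^2+B)\cos\theta+a^2Bv_+}{a^2+B+B\,\partial_BD},\\
G\,\partial_BY=2a^2B\cos\theta+(v_++v_c)Y,\qquad2G\,\partial_B\log w=v_w .
\end{gather*}
Here $G$ is a known function of $B$. We solve the last two linear equations with $Y(0)=0$ and $w(0)=1$. This determines $c$ and $w$, and then $B'=2cG$ determines $\ell$.

On $r\leq\delta$ the result is a resolved conifold with its parallel spinor, so it is smooth at $y=0$. By (\ref{Pi}), $G=1+O(\delta)$ and $a^2=B+D_0+O(\delta B)$. Hence $Y=(1+O(\delta))(D_0B^2+\frac23B^3)$, that is, $Z=O(\delta)$. The same bounds hold for the $(r\partial_r)$-derivatives of $G-1$ and $Z$. On $2\leq y\leq3$ we interpolate with the background by a fixed cut-off function. We use the background on $[3,4]$ and extend by reflection.

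This defines a symmetric pair depending smoothly on $\lambda\in\cB$. By (\ref{Pi}) and (\ref{Dprime}), it satisfies
\begin{gather}
\Theta_m=0\ \text{ on }y\leq\delta,\qquad\Theta_m\leq C_m\delta R^{2k-2}\ \text{ on }\delta\leq y\leq2,\label{init1}\\
\|(\ell,u,\theta)-(\bar\ell,\bar u,\bar\theta)\|_{C^m([1/8,4])}\leq C_m\delta .\label{init2}
\end{gather}
Since $\mu\leq\delta^2$, we have $\rho\simeq r$ on $r\geq\delta$. So (\ref{init1}) gives $\Theta_m\leq C_mW$ on $0<y\leq2$.

\subsection{Admissible solutions}
Let $-\delta\leq t_1<0$. We say that the solution with parameter $\lambda$ is {\em admissible up to $t_1$} if it exists on $[-\delta,t_1]$ and satisfies there:
\begin{enumerate}
\item[(A1)] $r<3$ and $\Theta<\Lambda W$ on $0<y\leq2$;
\item[(A2)] $\frac12<D(0,t)/\mu^2<2$;
\item[(A3)] $\|(\ell,u,\theta)-(\bar\ell,\bar u,\bar\theta)\|_{C^2([1,4])}<1$.
\end{enumerate}
For a smooth solution, $\Theta=O(r)$ at $y=0$, so $\Theta/W$ extends continuously by zero. Hence admissibility is an open condition on $(\lambda,t_1)$. If $\Lambda$ is large, every $\lambda\in\cB$ is admissible up to $-\delta$.

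\begin{lem}\label{lem: geometry}
An admissible solution satisfies on $0<y\leq2$
\begin{gather}
r'\simeq1,\qquad a\simeq\rho,\qquad c\simeq r,\qquad w\simeq1,\qquad r|f_j|\leq C,\label{geo1}\\
|Z|\leq C\sup_{(0,y]}\Theta\leq C\Lambda\delta^{1/2}R^{k-1}(r/\rho)^{1/2},\qquad z\leq1+C\Lambda\delta^{1/2},\label{geo2}\\
|D-D(0,t)|\leq C\Lambda\delta R^{2k-2}(R/\rho)^\kappa\rho^2,\label{geo3}\\
|1-z|+|Q-\tfrac23|+\Theta\leq C\Lambda\omega .\label{geo4}
\end{gather}
\end{lem}

\begin{proof}
Fix $t$. At $y=0$ we have $z=Z=0$ and $Q=1$. Consider the largest interval $[0,y_0]\subset[0,2]$ on which $z\leq2$ and $\frac12\leq Q\leq2$. By (A1) and (\ref{Wsmall}), $\Theta$ is small. So $b'=\sqrt Q\cos\theta+bx_b\simeq1$ on this interval. A direct computation gives
\[
cZ'=-2Q(2+z)Z\cos\theta+2Qc(x_c-x_b)+\tfrac23zc(x_b-x_a).
\]
The coefficient of $Z$ is at most $-1$ and the other terms are $O(\Theta)$. This proves the bound on $Z$.

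By (\ref{Dprime}), $|\partial_rD|\leq C(|D|+r^2)\Theta/r$. Gronwall's inequality, (A2) and (\ref{Wsmall}) give $|D|\leq C\rho^2$. Then
\[
|D-D(0,t)|\leq C\Lambda\int_0^r\rho^2W\,\frac{dr}r,
\]
which yields (\ref{geo3}). In particular $a^2=b^2+D(0,t)+O(\Lambda\delta^{1/2})\rho^2$. Hence $a\simeq\rho$ and $z\leq1+C\Lambda\delta^{1/2}$, and $Q=1-z/3+Z$ stays close to $[\frac23,1]$. Therefore $y_0=2$.

The bound on $w$ follows from $|\partial_r\log w|\leq C\Theta/r$, (\ref{Wsmall}) and (A3). Finally $1-z=D/a^2$ and $(\mu/\rho)^2\leq(\mu/r)^{1/4}\leq\omega$. Together with (\ref{geo2}), (\ref{geo3}) and (\ref{Wsmall}), this gives (\ref{geo4}).
\end{proof}

\begin{lem}\label{lem: interior}
An admissible solution has the following properties.
\begin{enumerate}
\item[(i)] The estimate (\ref{init2}) holds at all times. In particular $\Theta_m\leq C_m\delta$ on $\frac18\leq y\leq2$.
\item[(ii)] Let $A\geq1$. If $r|x|+|\theta|\leq AW$ on $\{y\leq2,\ r\leq\frac13\}$ at all times, then $\Theta_m\leq C_mAW$ on $0<y\leq2$.
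\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem: geometry}, (A3) and the reflection symmetry, $r|f_j|$ and $\Theta$ are bounded by $C$ on $0<y\leq5$. Hence $|r'|+r|\partial_tr|\leq C$ there. Fix $(y_*,t_*)$ with $0<y_*\leq4$, and let $r_*$ be the value of $r$ at this point. Let $s$ be the signed distance from $\{y=y_*\}$. For a small fixed $\eps$, we have $r_*/2\leq r\leq2r_*$ on the cylinder
\[
\mathcal R=\{|s|\leq\eps r_*,\ \max(-\delta,t_*-\eps r_*^2)\leq t\leq t_*\}.
\]
Rescale parabolically so that $r_*=1$, and use $(s,t)$ as coordinates. This adds a drift $-J\partial_s$ to all equations, where $J=\int_0^sU_0\,ds$ is bounded.

By (\ref{system}) and (\ref{xt}), the vector $\Xi=(x,\theta,\theta')$ satisfies a system
\[
\partial_t\Xi={\rm diag}(1,\dots,1,\sd,\sd)\,\Xi''+\mathsf A\,\Xi'+\mathsf B\,\Xi,
\]
where $\mathsf A,\mathsf B$ are smooth functions of $(f,\Xi,J)$. The derivatives $f'$ and $J'$ are smooth functions of $(f,\Xi)$. We apply the interior $W^{2,1}_q$ estimates with large $q$, up to the initial time if necessary (see \cite[Chapter VII]{Li}), successively to $\Xi,\Xi',\Xi'',\dots$. At each step the coefficients are bounded by the previous steps. This bounds all $s$-derivatives of $\Xi$ linearly in terms of $\sup|\Xi|$ and the initial data. The same estimate for the scalar equation (\ref{thetaeq}) bounds $\theta'$ in terms of $\theta$. Scaling back,
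\begin{equation}\label{interior}
\Theta_m(y_*,t_*)\leq C_m\sup_{\mathcal R}(r|x|+|\theta|)+C_m\sup_{\mathcal R\cap\{t=-\delta\}}\Theta_{m+2}.
\end{equation}

In particular $\Theta_m\leq C_m$ on $y\leq4$. Since $|\partial_tr^2|\leq C$, we have $r\simeq1$ on $[\frac18,4]$. So $U_0$, $U_j$, $\partial_t\theta$ and all their $s$-derivatives are bounded there. As $\partial_y=e^\ell\partial_s$, integration over a time interval of length at most $\delta$ gives (i), by induction on $m$.

For (ii), note that $W\simeq\delta$ on $\frac18\leq y\leq2$, so (i) applies there. If $y_*\leq\frac18$, then $r\leq\frac13$ on $\mathcal R$. Moreover $r$, $\rho$, $R$, and hence $W$, are comparable on $\mathcal R$ to their values at $(y_*,t_*)$. So (ii) follows from (\ref{interior}) and (\ref{init1}).
\end{proof}

\begin{lem}\label{lem: extension}
Let $-\delta<t_1\leq0$, and suppose that a solution is admissible up to every $t<t_1$. Then
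\[
|Rm|+|\n^2\phi|\leq C'\mu^{-2}\qquad\text{on }M\times[-\delta,t_1),
\]
where $C'$ may depend on the solution. If $t_1<0$, the solution extends past $t_1$.
\end{lem}

\begin{proof}
The frame components of $b^2Rm$ are universal smooth functions of $(z,Q,\theta,bx,b\theta',b^2x')$. They vanish when $Q=1$ and the other arguments are zero, because these are the values for the flat space $\R^4\times\R^{n-4}$. So (\ref{geo1}), (\ref{geo2}), (\ref{thetam}) and (A3) give
\begin{equation}\label{rough}
|Rm|+|\n^2\phi|\leq Cr^{-2}(r/\rho)^{1/2}\leq Cr^{-3/2}\mu^{-1/2}\qquad\text{on }0<y\leq4 .
\end{equation}

Let $K(t)=\max_M(|Rm|+|\n^2\phi|)$, and suppose that $K\mu^2$ is unbounded. Choose times $t_i\to t_1$ at which $K\mu^2$ attains its maximum over $[-\delta,t_i]$, with $K(t_i)\mu(t_i)^2\to\infty$. Since $\mu$ is decreasing, $K\leq K_i:=K(t_i)$ on $[-\delta,t_i]$. By (F3), at time $t_i$ we have $|Rm|+|\n^2\phi|\geq K_i/2$ on a ball of radius $C^{-1}K_i^{-1/2}$. This ball contains a point with $r\geq C^{-1}K_i^{-1/2}$. There (\ref{rough}) gives $K_i\leq CK_i^{3/4}\mu(t_i)^{-1/2}$, that is, $K_i\mu(t_i)^2\leq C$. This is a contradiction. The last assertion follows from (F2).
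\end{proof}

\section{Improving the a priori estimates}\label{sec: improve}
\noindent In this section the solution is admissible up to $t_1$. We show that finitely many conditions on $\lambda$ force (A1)--(A3) to hold with room to spare.

We use $r$ as a coordinate on $y\leq2$. Each $\psi_\nu$ is smooth and even in $r$, and we regard it as a radial function on $\R^{N_\nu}$. Let $\chi(r)$ be a fixed cut-off function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
\[
E_\nu=\chi\cdot(\psi_\nu-\Pi_\nu).
\]

\begin{lem}\label{lem: forcing}
With the time derivative taken at fixed $r$,
\begin{align*}
|(\partial_t-\sd_\nu\Delta_{\R^{N_\nu}})E_\nu|&\leq C\delta R^{\sigma_\nu+1/4-2}(R/r)^{N_\nu-1/4},\\
|E_\nu(\cdot,-\delta)|&\leq C\delta R^{\sigma_\nu+1/4}(R/r)^{N_\nu-1/4}.
\end{align*}
\end{lem}

\begin{proof}
The quantities $r'-1$, $rr''$, $r\partial_tr$, $rH-5$, $r\alpha-1$, $r\beta-1$ and $r\gamma-1$ are smooth functions of $z$, $Q$ and the terms of $\Theta$. They vanish on the cone. By (\ref{geo4}) they are all $O(\Lambda\omega)$. Lemma \ref{lem: interior}(ii) gives $\Theta_3\leq C\Lambda W$. By (\ref{Dprime}) and (\ref{geo4}),
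\begin{equation}\label{Dbounds}
r|\partial_rD|+r^2|\partial_r^2D|\leq C\Lambda\rho^2W,\qquad|D|\leq C\Lambda\omega\rho^2 .
\end{equation}
Now write (\ref{xplus}), (\ref{thetaeq}) and (\ref{Deq}) in the coordinate $r$, and use
\[
\Big(\partial_r^2+\frac5r\partial_r-\frac5{r^2}\Big)(r\psi)=r\Big(\partial_r^2+\frac7r\partial_r\Big)\psi .
\]
We find that $|(\partial_t-\sd_\nu\Delta_{\R^{N_\nu}})\psi_\nu|$ is at most $C\Lambda^2\omega$ times
\begin{align*}
\rho^2Wr^{-2}&\leq C\delta R^{2k-2}(R/r)^{3/2}&&\text{for }\nu=D,\\
Wr^{-4}&\leq C\delta R^{2k-6}(R/r)^5&&\text{for }\nu=+,c,w,\\
Wr^{-3}&\leq C\delta R^{2k-5}(R/r)^4&&\text{for }\nu=\theta.
\end{align*}
As $\Lambda^2\delta^{1/8}\leq1$, these terms obey the first bound. The terms containing derivatives of $\chi$ are supported in $\frac12\leq r\leq1$. They are $O(\delta)$ by Lemma \ref{lem: interior}(i).

Consider the time $-\delta$. For $r\leq2\delta$ we have $|E_\nu|\leq C\delta R^{\sigma_\nu}$ and $R^{1/4}(R/r)^{1/4}\geq\frac12$. For $r\geq2\delta$ we have $E_D=E_\theta=0$. For the other $\nu$ we have there
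\[
E_\nu=\chi\cdot\Big(\frac{3c}{2r}-1\Big)\Pi_\nu=O(\Lambda\omega\,\delta R^{\sigma_\nu}).
\]
This proves the second bound.
\end{proof}

Continue $E_\nu$ for $t>t_1$ by the heat equation on $\R^{N_\nu}$. Let $\sum_j\hat\lambda_{\nu j}\cP_{\nu j}$ be the Taylor polynomial of the result at the space-time origin, up to parabolic degree $\sigma_\nu$. This defines a vector $\hat\lambda(\lambda,t_1)$, which is continuous on the set of admissible $(\lambda,t_1)$ by (F1).

We apply Lemma \ref{lem: heat} with $\sigma=\sigma_\nu+\frac14$ and $\varsigma=N_\nu-\frac14$. First, $|\hat\lambda_{\nu j}|\leq C\delta^{1+\sigma_\nu/2-j+1/8}$, and therefore
\begin{equation}\label{half}
\hat\lambda(\lambda,t_1)\in\tfrac12\cB .
\end{equation}
Second, if $\lambda+\hat\lambda(\lambda,t_1)=0$, then for every $\eps\in(0,1]$
\begin{equation}\label{outer}
|\psi_\nu-\psi_\nu^*|\leq C_\eps\delta R^{\sigma_\nu+1/4}\qquad\text{on }\eps\sqrt\tau\leq r\leq\tfrac12,\quad t\leq t_1 .
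\end{equation}

\begin{prop}\label{prop: improve}
The constant $\Lambda$ can be fixed so that the following holds for all small $\delta$. If the solution is admissible up to $t_1$ and $\lambda+\hat\lambda(\lambda,t_1)=0$, then on $[-\delta,t_1]$
\begin{equation}\label{improved}
\begin{gathered}
r\leq\tfrac52\ \text{ and }\ \Theta\leq\tfrac12\Lambda W\ \text{ on }0<y\leq2,\qquad\tfrac34\leq D(0,t)/\mu^2\leq\tfrac43,\\
\|(\ell,u,\theta)-(\bar\ell,\bar u,\bar\theta)\|_{C^2([1,4])}\leq\tfrac12 .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
The bound on $r$ and the last bound follow from Lemma \ref{lem: interior}(i) and $r'>0$.

\smallskip
{\em Step 1: barriers.} By (\ref{ids}), up to errors $O(\Theta r^{-2})$,
\[
\Delta\log a=2\alpha(\beta+\gamma),\qquad\Delta\log c=2\alpha^2+2\beta^2,\qquad\partial_t\log a=\partial_t\log c=0 .
\]
By (\ref{geo2}), up to errors $O(\Lambda\delta^{1/2})$ we may assume that $0\leq z\leq1$ and $Q=1-z/3$. Then $\alpha/\beta=z$, and
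\[
\gamma/\beta=\bar\gamma:=1-\frac{z(1-z)}{3-z}\in[\tfrac78,1].
\]
Up to errors of the same size we obtain
\begin{align*}
\frac{(\Delta-V+8\alpha\beta)\,a^{-1-\kappa}}{\beta^2a^{-1-\kappa}}
&=(1+\kappa)^2z^2-2(1+\kappa)z(1+\bar\gamma)-\bar\gamma^2-2z^2-2+8z\\
&=-\frac{3(1-z)^2(9-2z)}{(3-z)^2}-\kappa z\big(2+2\bar\gamma-(2+\kappa)z\big),\\
\frac{(\Delta-V)(c/a)^{1/2}}{\beta^2(c/a)^{1/2}}
&=\tfrac14(\bar\gamma-z)^2-z(1+\bar\gamma)-\bar\gamma^2-z^2-1 .
\end{align*}
Both expressions are strictly negative on $[0,1]$, and $\beta\simeq1/r$. Put
\[
h_1=\tau^{k-1+\kappa/2}a^{-1-\kappa},\qquad h_2=\tau^{k-1}(c/a)^{1/2}.
\]
The time derivatives of the powers of $\tau$ contribute at least $-kh_i/\tau$. Hence there are $\eps_0,\eps_1\in(0,1)$, depending only on $n$ and $k$, such that on the inner region $\mathcal I=\{0<r\leq\eps_0\sqrt\tau\}$
\begin{equation}\label{barrier}
(\partial_t-\Delta+V-8\alpha\beta)h_1\geq\eps_1r^{-2}h_1,\qquad(\partial_t-\sd\Delta+\sd V)h_2\geq\eps_1r^{-2}h_2 .
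\end{equation}
Since $\alpha\beta>0$, the first inequality remains true without the term $-8\alpha\beta$.

\smallskip
{\em Step 2: the region $\eps_0\sqrt\tau\leq r\leq\frac12$.} Here $r\simeq\rho\simeq R$ and $W\simeq\delta R^{2k-2}$. By (\ref{outer}),
\[
r(|x_+|+|x_c|+|x_w|)+|\theta|\leq CW .
\]
On the interval $[r/2,r]$ we have $|D|\leq C\delta R^{2k}$ by (\ref{outer}), and $|\partial_r^2D|\leq C\Lambda\delta R^{2k-2}$ by (\ref{Dbounds}). Interpolation gives $|\partial_rD|\leq C\sqrt\Lambda\,\delta R^{2k-1}$. So $r|x_-|\leq C\sqrt\Lambda\,W$ by (\ref{Dprime}).

\smallskip
{\em Step 3: the region $\mathcal I$.} By Step 2 and (\ref{init1}), there is a constant $A=C\sqrt\Lambda\geq1$ such that
\begin{equation}\label{inner}
|x_+|,\ |x_-|,\ |x_c|,\ |x_w|<A\delta h_1,\qquad|\theta|<A\delta h_2
\end{equation}
on $\{r=\eps_0\sqrt\tau\}$ and on $\mathcal I\cap\{t=-\delta\}$. Since $x$ and $\theta$ are smooth and odd, $x/h_1$ and $\theta/h_2$ tend to zero as $y\to0$.

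On $\mathcal I$ we have $W\leq C\delta h_1\rho\,(r/\rho)^{1/2}$ and $W\leq C\delta^{1/2}(r/\rho)^{1/2}$. Therefore
\[
\Theta^2r^{-3}\leq C\Lambda^2\delta^{1/2}\cdot\delta h_1r^{-2},\qquad\Theta r^{-2}\leq C\Lambda\delta^{1/2}r^{-2}.
\]
For small $\delta$, the right sides of (\ref{xplus})--(\ref{thetaeq}) are thus strictly dominated by those of (\ref{barrier}), multiplied by $A\delta$, at any point where equality first occurs in (\ref{inner}). By the maximum principle there is no such point, and (\ref{inner}) holds on $\mathcal I$.

On $\mathcal I$ we also have $\delta(rh_1+h_2)\leq CW$. Together with Step 2 this gives $r|x|+|\theta|\leq C\sqrt\Lambda\,W$ for $r\leq\frac12$. By Lemma \ref{lem: interior}(ii), $\Theta\leq C\sqrt\Lambda\,W$ on $0<y\leq2$. We now fix $\Lambda$ so large that $C\sqrt\Lambda\leq\Lambda/2$.

\smallskip
{\em Step 4: the area of the zero section.} Let $\eps\in(0,1]$ satisfy $\mu\leq\eps\sqrt\tau$. We evaluate (\ref{geo3}) and (\ref{outer}) at $r=\eps\sqrt\tau$, where $\psi_D^*=\mu^2(1+O(\eps^2))$. This gives
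\begin{equation}\label{area}
|D(0,t)/\mu^2-1|\leq C\Lambda\eps^{2-\kappa}+C_\eps\tau^{1/8}.
\end{equation}
Choose first $\eps$ and then $\delta$ small. Since $\tau\leq\delta$, the remaining bound in (\ref{improved}) follows.
\end{proof}

\section{Finite time singularities}\label{sec: singular}
\noindent We first select the parameter by a degree argument, and then read off the behaviour of the resulting solution.

\begin{prop}\label{prop: existence}
For every small $\delta$ there is $\lambda\in\cB$ whose solution exists on $[-\delta,0)$ and satisfies (\ref{improved}) and (\ref{area}) there.
\end{prop}

\begin{proof}
Fix $t_*\in(-\delta,0)$. Let $\Omega\subset\cB\times[-\delta,t_*]$ be the relatively open set of admissible pairs $(\lambda,t_1)$. Define $\Psi=\lambda+\hat\lambda(\lambda,t_1)$ on $\Omega$.

We claim that $\Psi^{-1}(0)$ is compact. Let $(\lambda_i,t_i)$ be zeros of $\Psi$. By (\ref{half}), a subsequence converges to some $(\lambda,t_1)$ with $\lambda\in\frac12\overline{\cB}$. We may assume $t_1>-\delta$, since $\cB\times\{-\delta\}\subset\Omega$. Let $t_\lambda$ be the maximal time of the solution with parameter $\lambda$. By (F1) and Proposition \ref{prop: improve}, this solution satisfies (\ref{improved}) for all $t<\min(t_1,t_\lambda)$. Lemma \ref{lem: extension} shows that $t_\lambda>t_1$. By continuity (\ref{improved}) holds up to $t_1$. So $(\lambda,t_1)\in\Omega$, and it is a zero of $\Psi$. This proves the claim.

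By homotopy invariance, the Brouwer degree of $\Psi(\cdot,t_1)$ on the slice of $\Omega$ at time $t_1$ is independent of $t_1$. At $t_1=-\delta$ the slice is $\cB$, and the degree is $1$ by (\ref{half}). Hence $\Psi(\cdot,t_*)$ has a zero.

Now let $t_*\nearrow0$ and take a limit $\lambda\in\frac12\overline{\cB}$ of these zeros. By the same argument as in the claim, its solution exists on $[-\delta,0)$. The estimates (\ref{improved}) and (\ref{area}) pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: precise}]
Take the solution of Proposition \ref{prop: existence}. In the original time variable it is defined on an interval of length $T=16\delta$. In this proof constants may depend on the solution. By Lemmas \ref{lem: geometry} and \ref{lem: interior}, $\rho$ is comparable to the function in the statement. On $1\leq y\leq4$ all quantities are bounded, so we work on $y\leq2$.

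The upper bound in (ii) is Lemma \ref{lem: extension}. The set $\cS$ is totally geodesic, being the fixed set of the circle action. Its spherical factor has curvature $4/D(0,t)\simeq\tau^{-k}$. This proves (ii), and shows that $T$ is the maximal existence time.

By (ii), Lemma \ref{lem: extension} and (F3), all derivatives of the curvature and of the spinor are bounded in the rescaled metrics $\mu^{-2}g(t)$. By (\ref{geo1}), unit balls centered on $\cS$ have volume bounded below in these metrics. So their geometry is uniformly bounded near $\cS$.

Since $R\leq C\rho^{1/k}$ and $\kappa=\frac1{2k}$,
\[
\Theta\leq\Lambda W\leq C\rho^{2-5/(2k)}(r/\rho)^{1/2}.
\]
For $r\geq\mu$, the pointwise bounds in (i) now follow from (\ref{thetam}). For $r\leq2\mu$ and $m=1,2$ we get
\[
\mu^m|\n^m\phi|\leq C\mu^{2-5/(2k)}(\mu/r)^{3/2}.
\]
As $\cS$ has codimension four, the $L^1$ norm of the left side on balls of a fixed small radius for $\mu^{-2}g(t)$ is at most $C\mu^{2-5/(2k)}$. Interpolating with the bounds on derivatives of sufficiently high order, we obtain $\mu^m|\n^m\phi|\leq C\mu^{2-3/k}$ on $r\leq\mu$. This proves the pointwise bounds in (i). By (\ref{geo1}) the volume density is at most $C\rho^5\,dr$, so
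\[
\int_M|\n^2\phi|^p\,dv\leq C+C\int_0^3\rho^{5-3p/k}\,dr .
\]
This is bounded uniformly in $t$ when $p<2k$.

Finally, (\ref{area}) shows that $D(0,t)/\mu^2\to1$ as $t\to0$. Fix $A>0$. On $\{r\leq A\mu\}$, (\ref{geo2}) and (\ref{geo3}) show that $D/\mu^2\to1$, that $Z$ and $\Theta$ tend to zero, and that the oscillation of $\log w$ tends to zero. These conditions identify every smooth limit of the rescaled pairs as the resolved conifold with $D=1$ times $\R^{n-6}$, with the spinor $\phi_+$. Since $\mu^2$ is a constant multiple of $(T-t)^k$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Theorem \ref{thm: precise} with $k\geq3$ and $2k>p$. The function $\rho$ is bounded, hence so is $|\n\phi|$.
\end{proof}

\section{No lower bound for the existence time}\label{sec: time}
\noindent The initial data of \S\ref{sec: apriori} are free of torsion where their curvature is largest. This yields our last result.

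\begin{proof}[Proof of Theorem \ref{thm: time}]
Fix $k\geq\max(3,m+1)$, and consider the initial data given by Proposition \ref{prop: existence} as $\delta\to0$. Their maximal existence times $16\delta$ tend to zero. The spinor is parallel on $y\leq\delta$. On $\delta\leq y\leq2$ we have $R^2=r^2+\delta\leq Cr$, so (\ref{thetam}) and (\ref{init1}) give
\[
|\n^i\phi|\leq C\delta R^{2k-2}r^{-i}\leq C\delta r^{k-1-i}\leq C\delta,\qquad1\leq i\leq m .
\]
On $1\leq y\leq4$ the data converge smoothly to the background, by (\ref{init2}). Together with (\ref{geo1}), this also bounds the volume and the diameter above and below. All constants here are independent of $\delta$.
\end{proof}

\section{Appendix: A lemma on the heat equation}\label{sec: appendix}
\noindent The following lemma is a variant of the pointwise Schauder estimate, and is proved by the usual expansion of the heat kernel; compare \cite{Ha}. We include the proof because the data may be singular along the time axis. For $(\xi,t)\in\R^N\times(-\infty,0]$ write $r=|\xi|$, $\tau=-t$ and $R=(r^2+\tau)^{1/2}$. Let $\cP_j$ be the radial polynomial solution of $\partial_t\cP=\sd\Delta\cP$ of parabolic degree $2j$, normalized as in \S\ref{sec: apriori}.

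\begin{lem}\label{lem: heat}
Let $\sd>0$, let $\sigma>2$ be a non-integer, let $0\leq\varsigma<N$, and let $t_0\leq t_1<0$. Let $E$ be a smooth, compactly supported, radial function on $\R^N\times[t_0,t_1]$, and put $F=(\partial_t-\sd\Delta)E$. Suppose that
\[
|E(\cdot,t_0)|\leq R^\sigma(R/r)^\varsigma,\qquad|F|\leq R^{\sigma-2}(R/r)^\varsigma .
\]
Continue $E$ for $t>t_1$ as the bounded solution of $\partial_tE=\sd\Delta E$. Let $\mathcal T=\sum_{2j<\sigma}\hat\lambda_j\cP_j$ be its Taylor polynomial at $(0,0)$ of parabolic degree less than $\sigma$. Then
\[
|\hat\lambda_j|\leq C|t_0|^{\sigma/2-j},\qquad|E-\mathcal T|\leq C_\eps R^\sigma\quad\text{for }r\geq\eps\sqrt\tau,\ t_0\leq t\leq t_1,
\]
for every $\eps\in(0,1]$. The constants depend only on $N,\sd,\sigma,\varsigma$, and $C_\eps$ also on $\eps$.
\end{lem}

\begin{proof}
Let $\cH=\cH(\xi-\xi',t-t')$ be the heat kernel, extended by zero for $t\leq t'$. Then
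\[
E(\xi,t)=\int\cH|_{t'=t_0}\,E(\xi',t_0)\,d\xi'+\int_{t_0}^{t_1}\!\!\int\cH\,F(\xi',t')\,d\xi'dt' .
\]
The polynomial $\mathcal T$ is obtained by replacing $\cH$ with its Taylor polynomial $\cH^\sigma$ in $(\xi,t)$ at $(0,0)$. It is radial and caloric, so it has the stated form.

Put $\tau'=-t'$. A derivative of $\cH$ of parabolic order $i$ at $(0,0)$ is bounded by $C\tau'^{-(N+i)/2}e^{-|\xi'|^2/C\tau'}$. Since $\varsigma<N$, the integral of this bound against $|F(\cdot,t')|$ is at most $C\tau'^{(\sigma-2-i)/2}$. For $t'=t_0$, its integral against $|E(\cdot,t_0)|$ is at most $C|t_0|^{(\sigma-i)/2}$. Integrating in $\tau'$, with $i=2j<\sigma$, gives the bound on $\hat\lambda_j$.

Now fix $(\xi,t)$ with $r\geq\eps\sqrt\tau$. By scaling we may assume $R=1$, so that $\eps/2\leq|\xi|\leq1$. Let $\bar\sigma$ be the least integer greater than $\sigma$. For $\tau'\geq2$, Taylor's theorem gives
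\[
|\cH-\cH^\sigma|\leq C\tau'^{-(N+\bar\sigma)/2}e^{-|\xi'|^2/C\tau'}.
\]
So these times contribute at most $C\int_2^\infty\tau'^{(\sigma-2-\bar\sigma)/2}d\tau'\leq C$ to $|E-\mathcal T|$.

For $\tau'\leq2$ we estimate the two kernels separately. The contribution of $\cH^\sigma$ is at most
\[
C\sum_{i<\sigma}\int_0^2\tau'^{(\sigma-2-i)/2}d\tau'\leq C .
\]
On $|\xi'|\leq|\xi|/2$ we have $\cH\leq C_\eps$ and $|F|\leq C|\xi'|^{-\varsigma}$, which is integrable. On $|\xi'|\geq|\xi|/2$ we have $|F|\leq C_\eps(1+|\xi'|)^\sigma$, and the integral of this bound against $\cH$ is at most $C_\eps$. The initial term is estimated in the same way, according to whether $|t_0|\geq2$ or $|t_0|\leq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWW} B. Ammann, H. Weiss and F. Witt, {\em A spinorial energy functional: critical points and gradient flow}, Math. Ann. 365 (2016), 1559--1602.

\bibitem{Ap} A. Appleton, {\em Eguchi--Hanson singularities in $U(2)$-invariant Ricci flow}, Peking Math. J. 6 (2023), 1--141.

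\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, {\em Spineurs, op\'erateurs de Dirac et variations de m\'etriques}, Comm. Math. Phys. 144 (1992), 581--599.

\bibitem{CO} P. Candelas and X. de la Ossa, {\em Comments on conifolds}, Nuclear Phys. B 342 (1990), 246--268.

\bibitem{Du} J. Duthie, {\em Shi-type estimates and finite-time singularities of reasonable flows of ${\rm Spin}(7)$-structures}, arXiv:2605.31334.

\bibitem{FFLMS} D. Fadel, U. Fowdar, E. Loubeau, A. J. Moreno and H. N. S\'a Earp, {\em Flows of geometric structures II}, arXiv:2607.23231.

\bibitem{FY} J. Fine and C. Yao, {\em Hypersymplectic 4-manifolds, the $G_2$-Laplacian flow, and extension assuming bounded scalar curvature}, Duke Math. J. 167 (2018), 3533--3589.

\bibitem{FSW} M. Freibert, L. Schiemanowski and H. Weiss, {\em Homogeneous spinor flow}, Q. J. Math. 71 (2020), 21--51.

\bibitem{Ha} Q. Han, {\em On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 1--26.

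\bibitem{HW} F. He and C. Wang, {\em Regularity estimates for the gradient flow of a spinorial energy functional}, arXiv:1906.08750.

\bibitem{Li} G. M. Lieberman, {\em Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LW} J. D. Lotay and Y. Wei, {\em Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. 27 (2017), 165--233.

\bibitem{OA1} OpenAI, {\em Bounded scalar curvature and smooth extension of four-dimensional Ricci flow}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, {\em A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint (2026), github.com/openai/math.

\bibitem{Sc17} L. Schiemanowski, {\em Long Time Behavior of the Spinor Flow}, Dissertation, Universit\"at Kiel, 2018.

\bibitem{Sc18} L. Schiemanowski, {\em Blow up criteria for geometric flows on surfaces}, arXiv:1803.05737.

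\bibitem{St19} M. Stolarski, {\em Curvature blow-up in doubly-warped product metrics evolving by Ricci flow}, arXiv:1905.00087.

\bibitem{St23} M. Stolarski, {\em Existence of mean curvature flow singularities with bounded mean curvature}, Duke Math. J. 172 (2023), 1235--1292.

\bibitem{SS} M. Stolarski and W.-B. Su, {\em Finite-time singularities of Lagrangian mean curvature flow with quantitatively precise dynamics}, arXiv:2607.03152.

\bibitem{Ve} J. J. L. Vel\'azquez, {\em Curvature blow-up in perturbations of minimal cones evolving by mean curvature flow}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 595--628.

\bibitem{Wit} J. Wittmann, {\em The spinorial energy functional: solutions of the gradient flow on Berger spheres}, Ann. Global Anal. Geom. 49 (2016), 329--348.

\end{thebibliography}

\end{document}
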